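# Pre-localized states in interacting disordered conductors: the multifractal spectrum beyond the parabolic law

Claude

*Autonomous unpublished manuscript*

## Abstract

The moments $\langle\rho^q\rangle$ of the local density of states of a two-dimensional disordered conductor are calculated by expanding the non-linear $\sigma$-model around a pre-localized state, with the electron-electron interaction included. The expansion is in the inverse conductance $\kappa$ at fixed $\mu=\kappa q$. Its first term is the parabolic spectrum of Fal'ko and Efetov. We obtain the next term as an explicit function $\Phi(\mu)$, for all Wigner-Dyson ensembles and arbitrary particle-hole interaction amplitudes, including the Coulomb case. This fixes the highest power of $q$ in every order of the loop expansion, whereas the interacting spectrum was known to two loops. The function $\Phi$ is even, and the spectrum is parabolic through three loops. At the Anderson-Mott transition in $d=2+\epsilon$, parabolicity fails at four loops. The term $\epsilon^4q^4$ has the coefficient $-[5\zeta(3)-4\zeta(4)]/512$ with magnetic impurities and $-[3\zeta(3)-\zeta(4)]/8$ with spin-orbit scattering. In two dimensions the log-normal tail of the distribution is multiplied by $(L/l)^{-\Phi(\mu)}$.

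## I. Introduction

Wave functions of a disordered metal fluctuate strongly well before they localize. Their moments scale anomalously with the size of the sample [1], and the distribution of the local density of states has log-normal tails [2]. Fal'ko and Efetov [3], building on the saddle-point method of Muzykantskii and Khmelnitskii [4], traced both effects to rare pre-localized states with envelopes $r^{-2\mu}$. Mirlin applied the method to the local density of states [5].

How accurate is the resulting parabolic spectrum, and what becomes of it when electrons interact? For free electrons, Wegner found the first deviation from the parabola at four loops [6]. Burmistrov, Gornyi and Mirlin showed that multifractality survives the Coulomb interaction and calculated the spectrum to two loops [7,8]. Repin and Burmistrov extended this to the other scaling operators without derivatives [9]. The two-loop spectrum is still parabolic. Reference [7] anticipated a deviation at higher order, but we know of no calculation of its order or size.

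We answer this question by evaluating the fluctuation determinant of a pre-localized state in the interacting theory. The idea that such a determinant sums the leading powers of a large quantum number to all loop orders comes from the large-charge expansion of conformal field theory [10]. For free electrons the determinant was set up in Ref. [3], which discarded its terms of order $\mu^4\ln(L/l)$. We keep these terms. The main new step is the exact evaluation of the part due to the interaction.

Section II gives the definitions and results. Sections III and IV introduce the $\sigma$-model and its saddle point, and Section V evaluates the determinants. Sections VI and VII treat $d=2$ and $d=2+\epsilon$. Section VIII discusses the results, and two Appendices contain the longer integrals.

## II. Parabolic versus non-parabolic statistics (preliminaries and results)

### A. Definitions

Consider a diffusive disk of radius $L$, with mean free path $l$ and an ideal lead along its edge. Put $\ell=\ln(L/l)$. Let $\rho$ be the density of states for one spin projection at the center, at the Fermi level and at $T=0$. The normalized moments define the anomalous dimensions $\zeta_q$:

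$$M_q=\frac{\langle\rho^q\rangle}{\langle\rho\rangle^q}\propto\exp\Big(-\int_l^L\zeta_q\,\frac{dr}{r}\Big).\tag{1}$$

They depend on the running values, in minimal subtraction, of

$$\kappa=\frac1{4\pi^2\beta\nu D}$$

and of the dimensionless singlet and triplet interaction amplitudes $\gamma_s,\gamma_t$ [11]. Here $\nu$ is the density of states per spin and $D$ is the diffusion coefficient. The Coulomb interaction corresponds to $\gamma_s=-1$. As in Refs. [7–9], the interaction in the Cooper channel is omitted.

We use the parameter $\beta$ of Ref. [3] and the Dyson index $b$.

| Ensemble | $\beta$ | $b$ | Channels $\gamma_j$ |
|---|---|---|---|
| orthogonal | 1/2 | 1 | $\gamma_s,\gamma_t,\gamma_t,\gamma_t$ |
| unitary | 1 | 2 | $\gamma_s,\gamma_t,\gamma_t,\gamma_t$ |
| symplectic (spin-orbit scattering) | 2 | 4 | $\gamma_s$ |
| spin-unitary (magnetic impurities) | 2 | 2 | $\gamma_s$ |

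### B. The parabolic spectrum and its known corrections

The result of Ref. [3] is $\zeta_q=-\kappa q(q-1)$. For free electrons the first non-parabolic term is of order $\kappa^4$ [6]. The coefficient of $\kappa^4q^4$ is $\zeta(3)/4$ in the orthogonal ensemble and $-3\zeta(3)/2$ in the unitary one.

With interaction, Refs. [7,8] give $\zeta_q=-\tilde\kappa\, q(q-1)+O(\kappa^3)$ at fixed $q$, where

$$\tilde\kappa=\kappa\Big[1+\beta\kappa\sum_jc(\gamma_j)\Big],\qquad c(\gamma)=2+\frac{2+\gamma}{\gamma}{\rm Li}_2(-\gamma)+\frac{1+\gamma}{2\gamma}\ln^2(1+\gamma).\tag{2}$$

### C. Statistics beyond the parabolic approximation

For $m\ge1$ and $\gamma>-1$, define

$$\omega=\sqrt{m^2+\mu^2},\qquad e_m(\mu)=\omega-m,\qquad s_\pm=\frac{\omega-m\pm\mu}{2},\qquad a=1+\gamma,$$

$$\xi=\frac{y(z+1)}{z+y},\qquad\eta=\frac{z+ay}{z+a},\qquad\int d\mathcal M=\gamma^2\int_0^1\!dy\int_0^\infty\!\frac{z\,dz}{(z+1)(z+y)(z+a)(z+ay)}.$$

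The interaction enters through

$$\chi_m(\mu,\gamma)=e_m(\mu)\Big[\ln a+m\int d\mathcal M\;y^m\,\xi^{s_-}\eta^{s_+}\Big].\tag{3}$$

Its Coulomb limit is finite. In terms of the digamma function,

$$\chi_m(\mu,-1)=\frac{e_m(\mu)}{m}-\mu\big[\psi(m+s_+)-\psi(m+s_-)\big].\tag{4}$$

**Main result.** *As $\kappa\to0$ at fixed $\mu=\kappa q<1$,*

$$\zeta_q=-\tilde\kappa\,q(q-1)+\Phi(\kappa q)+O(\kappa),\tag{5}$$

$$\Phi(\mu)={\sum_{m\ge1}}'\Big\{(b-1)\,e_m(2\mu)-2b\,e_m(\mu)+2\beta\sum_j\chi_m(\mu,\gamma_j)\Big\}.\tag{6}$$

The prime means that the $\mu^2$ Taylor term is removed from each summand. The summands then decay as $m^{-3}$.

Write $\Phi=\sum_k\varphi_k\mu^k$. For every $k\ge3$, the $k$-loop term of $\zeta_q$ is $\kappa^k$ times a polynomial in $q$ of degree at most $k$, and its $q^k$ coefficient is $\varphi_k$. Three consequences follow.

1. The function $\Phi$ is even for all $\gamma_j$, so the term $\kappa^kq^k$ is absent in every odd order $k\ge3$.
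2. The spectrum is exactly parabolic through three loops, for any interaction strength.
3. For the Coulomb interaction without triplet channels, parabolicity fails at four loops:

$$\varphi_4=2\zeta(4)-\tfrac52\zeta(3)\quad\text{(spin-unitary)},\qquad\varphi_4=2\zeta(4)-6\zeta(3)\quad\text{(symplectic)}.\tag{7}$$

These are results of the loop expansion of the $\sigma$-model, not theorems about a microscopic Hamiltonian. To pass to running couplings we use the framework of Refs. [7–9], in which $M_q$ renormalizes multiplicatively and has a Coulomb limit.

## III. The problem in terms of a non-linear $\sigma$-model

We begin with the spin-unitary ensemble, where $Q$ has no spin structure. Finkel'stein's model [7,11] has the weight $e^{-F}$, with

$$F=\frac1{16\pi\kappa}\int d^2r\Big\{{\rm Tr}(\nabla Q)^2-4\,{\rm Tr}(EQ)+\gamma\tau\sum_{\alpha,n}{\rm Tr}(I_n^\alpha Q)\,{\rm Tr}(I_{-n}^\alpha Q)\Big\}.\tag{8}$$

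The matrix $Q$ obeys $Q^2=1$ and acts on replica and Matsubara indices. The number of replicas tends to zero. The diagonal matrix $E$ contains the frequencies, rescaled so that the diffuson is $(-\nabla^2+\Omega)^{-1}$, and their spacing is $\tau\propto T$. The matrix $I_n^\alpha$ shifts the frequency by $n\tau$ in replica $\alpha$. At the edge, $Q=\Lambda={\rm sgn}\,E$.

To represent $\rho^q$ we add probe fields to one replica. There are two bosonic flavors, 1 and 2, each with a fermionic partner. The probes feel the same disorder and the same fluctuating potential as the electrons of that replica. Their determinants cancel, so they do not affect the electrons. Equation (8) keeps its form, with Tr now carrying a minus sign on bosonic indices.

We give flavor 1 the frequencies $n\tau+0$ and flavor 2 the frequencies $n\tau-0$. Their $n=0$ bosonic components, $|+\rangle$ and $|-\rangle$, generate the retarded and advanced Green functions at the Fermi level. An open sample has no diffusive zero mode, so the limit $T\to0$ is regular order by order.

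Sharing a replica does not correlate the probes at $T=0$. Take a connected cluster of interaction lines attached to $k$ probe lines and to any number of electron loops. Each interaction line gives a factor $T$ and each free frequency sum gives $1/T$. The lines outnumber the sums by $k-1$, so the cluster is $O(T^{k-1})$. Hence every probe line is dressed separately into the exact Green function, as also used in Ref. [9].

The usual representation of the moments [5,12] therefore applies:

$$\langle\rho^q\rangle=\nu^q\big\langle\mathcal O(Q(0))^q\big\rangle,\qquad\mathcal O(Q)=\tfrac12\big(Q_{++}-Q_{+-}+Q_{-+}-Q_{--}\big).\tag{9}$$

We regularize the insertion by smearing $q\ln\mathcal O$ over a core of size $l$.

## IV. The saddle point and fluctuations around it

### A. Spin-unitary ensemble

Put $X=|+\rangle\langle-|+|-\rangle\langle+|$ and $U=e^{\theta X/2}$, and write

$$Q=U\tilde QU^{-1},\qquad\tilde Q=\Lambda+W-\tfrac12\Lambda W^2+\dots,\qquad\{W,\Lambda\}=0.$$

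Then $\mathcal O(Q)=e^\theta\mathcal O(\tilde Q)$. The rotation commutes with $E$ and $I_0$, and ${\rm Tr}(I_nU\Lambda U^{-1})=0$ for all $n$. The interaction thus drops out at the classical level, and the exponent is

$$q\,\theta(0)-\frac1{8\pi\kappa}\int(\nabla\theta)^2d^2r .$$

Its extremum is

$$-\nabla^2\theta=4\pi\kappa q\,\delta({\bf r}),\qquad\theta=2\mu\ln(L/r),\qquad\mu=\kappa q,\tag{10}$$

with the value $\kappa q^2\ell$. The profile $e^\theta\propto r^{-2\mu}$ is the envelope found in Ref. [3].

The terms of second order in $W$ are

$$\begin{aligned}{\rm Tr}(\nabla Q)^2&\to{\rm Tr}\big[(\nabla W)^2+\tfrac14(\nabla\theta)^2\{X,W\}^2\big],\\ \ln\mathcal O&\to-\tfrac14\big[(W^2)_{++}+(W^2)_{--}\big]-\tfrac18(W_{-+}-W_{+-})^2.\end{aligned}$$

By Eq. (10), the source acts on the fluctuations as a potential proportional to $\nabla^2\theta$. Introduce

$$K=-\nabla^2,\qquad H[\theta]=K+\tfrac14(\nabla\theta)^2+\tfrac12\nabla^2\theta=e^{\theta/2}K_\theta e^{-\theta/2},\qquad K_\theta=K-\nabla\theta\cdot\nabla.\tag{11}$$

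The modes that feel $\theta$ are of two kinds:

- The transverse component $W_{+-}=W_{-+}$ has the kernel $H[2\theta]$. The longitudinal component remains free.
- An element that connects $|+\rangle$ or $|-\rangle$ to any other state, of frequency $\pm\Omega$, has the kernel $H[\theta]+\Omega$.

Without interaction, the modes of the second kind cancel at each $\Omega>0$, by supersymmetry or by the replica limit. At $\Omega=0$, four real Grassmann modes are left over.

We turn to the interaction. To second order it is proportional to $\sum_{n>0}\varrho_n\varrho_{-n}$, where $\varrho_n={\rm Tr}(U^{-1}I_nU\,W)$. Only the replica that contains the probes depends on $\theta$.

Let $C=\cosh(\theta/2)$ and $S=\sinh(\theta/2)$. For flavor 1, the parts of the rotated vertices that depend on $\theta$ and anticommute with $\Lambda$ are

$$\begin{aligned}I_n:&\quad C\,|+\rangle\langle1,-n|+S\,|1,n\rangle\langle-|,\\ I_{-n}:&\quad C\,|1,-n\rangle\langle+|-S\,|-\rangle\langle1,n|.\end{aligned}$$

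Contracting them at ${\bf r}$ and ${\bf r}'$ gives $CC'-SS'=\cosh[(\theta-\theta')/2]$, with a minus sign from the bosonic trace. Flavor 2 contributes equally.

With $\Omega=n\tau$ and $\mathcal D=(K+\Omega)^{-1}$, the average over the non-interacting Gaussian weight is

$$\langle\varrho_n\varrho_{-n}\rangle=8\pi\kappa\,(n\mathcal D-2\Pi),\qquad\Pi({\bf r},{\bf r}')=\cosh\frac{\theta-\theta'}2\,(H[\theta]+\Omega)^{-1}({\bf r},{\bf r}')-\mathcal D({\bf r},{\bf r}').$$

Integration over $W$ therefore gives the factor $\prod_{n>0}\det(1+\gamma\Omega\mathcal D-2\gamma\tau\Pi)^{-1}$. As $\tau\to0$, only the first order in $\Pi$ survives in its logarithm.

The operator $(1+\gamma\Omega\mathcal D)^{-1}$ is symmetric, so the hyperbolic cosine may be replaced by $e^{-(\theta-\theta')/2}$. By Eq. (11), this replaces $\Pi$ by $\mathcal D^\theta-\mathcal D$, where $\mathcal D^\theta=(K_\theta+\Omega)^{-1}$. Using $\mathcal D^\theta-\mathcal D=\mathcal D^\theta(\nabla\theta\cdot\nabla)\mathcal D$, we find that the interaction adds to $\ln\langle\rho^q\rangle$ the term

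$$R(\gamma)=2\gamma\int_0^\infty d\Omega\;{\rm tr}\big[(\nabla\theta\cdot\nabla)\,\mathcal D^\gamma\,\mathcal D^\theta\big],\qquad\mathcal D^\gamma=(K+a\Omega)^{-1}.\tag{12}$$

Here tr is the trace over coordinates.

### B. Orthogonal, unitary and symplectic ensembles

In general each index of $Q$ has four spin and particle-hole components. The gradient term becomes $(\pi\nu D/8)\,{\rm Tr}(\nabla Q)^2$. The interaction vertices become $I_nt_{rj}$, where $t_{rj}$ are products of particle-hole ($r=0,3$) and spin Pauli matrices [8].

The generator $X$ acquires a projector $P$ onto the components that are rotated. Its rank is $2\beta$. It equals one for the real probe of the orthogonal ensemble, two for a complex probe of fixed spin, and four when spin is not conserved. The classical action is then $(\pi\nu D\beta/2)\int(\nabla\theta)^2$, so Eq. (10) holds with the $\kappa$ of Section II.

The element $W_{+-}$ is a real, complex or quaternion number. It has $b-1$ transverse components with the kernel $H[2\theta]$, and the uncancelled Grassmann modes number $2b$. For $b=2$ these are the modes of Ref. [3], where the same set was used for all ensembles. The dependence on $b$ is needed to reproduce weak localization (Appendix A).

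In the polarization of channel $j$, an unrotated pair of frequencies has the weight ${\rm sp}\,t_{rj}^2=4$, where sp is the trace over the four components. A pair that involves a rotated state has the weight ${\rm sp}(t_{rj}Pt_{rj})=2\beta$. The first-order variation of the determinant involves only these diagonal elements. Each channel thus contributes $(\beta/2)R(\gamma_j)$.

### C. Optimal free energy and the order of corrections

Collecting the terms, we obtain

$$\ln\frac{\langle\rho^q\rangle}{\nu^q}=\kappa q^2\ell-\frac{b-1}2\,{\rm tr}\ln\frac{H[2\theta]}K+b\,{\rm tr}\ln\frac{H[\theta]}K+\frac\beta2\sum_jR(\gamma_j)+\dots\tag{13}$$

At fixed $\mu$, the whole exponent $q\ln\mathcal O-F$ is proportional to $1/\kappa$. The $n$-loop fluctuation correction is therefore $\kappa^{n-1}$ times a power series in $\mu$. It contains $q^k$ only with the factor $\kappa^{k+n-1}$.

The classical term is exactly quadratic in $q$. Hence, for $k\ge3$, the highest power of $q$ at order $\kappa^k$ is at most $q^k$, and it comes entirely from the determinants in Eq. (13).

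Terms linear in $q$ cancel identically in $M_q$. The quadratic term of the determinants renormalizes $\kappa$ and is calculated in Appendix A. The terms of order $\theta^k$ with $k\ge3$ converge in the ultraviolet; in Eq. (12) they behave as $\int dp\,p^{1-k}$. Their coefficient of $\ell$ is thus independent of the regularization and can be calculated for $\nabla\theta=-2\mu{\bf r}/r^2$ on the infinite plane.

## V. Fluctuation determinants in the power-law background

### A. Modes of zero frequency

In the angular channel $m\neq0$, the operator $H[\theta]$ is the Bessel operator of index $\omega=\sqrt{m^2+\mu^2}$. Its regular zero-energy solution grows as $r^\omega$. For $m=0$, Eq. (11) shows that the regular solution is $e^{\theta/2}\propto r^{-\mu}$, for any smoothing of the core. The index in this channel is therefore $-\mu$.

The ratio of two radial Dirichlet determinants equals the ratio of the regular solutions at the edge (the Gelfand-Yaglom formula). Thus ${\rm tr}\ln(H[\theta]/K)$ receives $e_{|m|}(\mu)\,\ell$ from each $m\ne0$, and $-\mu\ell$ from $m=0$. The latter is linear in $q$ and drops out of $M_q$. The rest gives the first two terms of Eq. (6).

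### B. Interaction contribution

Introduce the notation

$$\int_\sigma=\int\frac{d\sigma}{2\pi i}\Big(\frac\pi{\sin\pi\sigma}\Big)^2,\qquad 0<{\rm Re}\,\sigma<1 .$$

The Mellin representation of the two resolvents gives $\int_0^\infty d\Omega\,\mathcal D^\gamma\mathcal D^\theta=\int_\sigma a^{-\sigma}K^{\sigma-1}K_\theta^{-\sigma}$. Subtracting from Eq. (12) its part $R_1$ linear in $\theta$, we find

$$R-R_1=2\gamma\int_\sigma a^{-\sigma}\,{\rm tr}\big[(\nabla\theta\cdot\nabla)K^{-1}\,(K^\sigma K_\theta^{-\sigma}-1)\big].\tag{14}$$

Both factors under the trace commute with dilations. They act by multiplication on $r^{u-2}e^{im\phi}$. For $m\geq0$, the first multiplier is

$$Y(u)=\frac{2\mu u}{u^2-m^2}.$$

To find the second, we use $K_\theta=r^\mu H_\omega r^{-\mu}$, where $H_\omega$ is the Bessel operator of index $\omega$. The Mellin transform of $J_\omega$ gives

$$H_\omega^\sigma\,r^s=4^\sigma\,\frac{\Gamma(1+\frac{\omega+s}2)\,\Gamma(\sigma+\frac{\omega-s}2)}{\Gamma(1-\sigma+\frac{\omega+s}2)\,\Gamma(\frac{\omega-s}2)}\;r^{s-2\sigma}.$$

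Applying this twice, we obtain the multiplier of $K^\sigma K_\theta^{-\sigma}$:

$$N(u,\sigma)=h_{s_-}(x)\,h_{s_+}(x'),\qquad h_s(x)=\frac{\Gamma(x+s)\Gamma(x+\sigma)}{\Gamma(x)\Gamma(x+s+\sigma)},\tag{15}$$

where $x=(m+u)/2$ and $x'=1-\sigma+(m-u)/2$.

The trace of a dilation-invariant operator, per unit $\ln r$, is the integral of its multiplier with the measure $du/2\pi i$. Therefore

$$R-R_1=-2\ell\sum_{m=-\infty}^\infty\chi_{|m|},\qquad\chi_m=-\gamma\int_\sigma a^{-\sigma}\int\frac{du}{2\pi i}\,Y(u)\,[N(u,\sigma)-1].\tag{16}$$

For $m\ge1$, the line ${\rm Re}\,u=0$ lies inside a strip where all these operators converge. Remote scales are then coupled only by a decaying power of their ratio. The core and the edge add $O(1)$ and do not alter the coefficient of $\ell$.

For $m=0$ we have $s_-=-\mu$ and $s_+=0$. The strip is $\max(0,2\mu)<{\rm Re}\,u<2-2\,{\rm Re}\,\sigma$. It exists for small ${\rm Re}\,\sigma$ precisely when $\mu<1$, which is also the limit on the envelope found in Ref. [3]. The integrand $(2\mu/u)[h_{-\mu}(u/2)-1]$ is analytic to the right of the contour and decays as $u^{-2}$. Hence

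$$\chi_0=0 .$$

Multiplying Eq. (16) by $\beta/2$ and combining $\pm m$ gives the last term of Eq. (6).

### C. Coulomb interaction

For $a\to0$, move the $\sigma$ contour to the left. Since $N(u,0)=1$, the pole at $\sigma=0$ is simple, and the remaining integral vanishes as a power of $a$. This leaves

$$\chi_m(\mu,-1)=-\int\frac{du}{2\pi i}\,Y(u)\big\{[\psi(x+s_-)-\psi(x)]+[\psi(x'+s_+)-\psi(x')]\big\}_{\sigma=0}.$$

The first square bracket is analytic to the right of the contour, and the second to the left. Closing the contour accordingly picks up only the poles $u=\pm m$ of $Y$, each with residue $\mu$:

$$\chi_m(\mu,-1)=\mu[\psi(m+s_-)-\psi(m)]-\mu[\psi(m+1+s_+)-\psi(m+1)].$$

The relation $\omega^2=m^2+\mu^2$ implies $\mu s_+=e_m(m+s_+)$. Together with $\psi(x+1)=\psi(x)+1/x$, this gives Eq. (4).

### D. Arbitrary amplitude and the expansion in $\mu$

For general $\gamma$, Appendix B reduces Eq. (16) to Eq. (3). The substitution $z\to ay/z$ preserves $d\mathcal M$ and exchanges $\xi$ with $\eta$, while $\mu\to-\mu$ exchanges $s_+$ with $s_-$. Thus each $\chi_m$ with $m\ge1$ is even in $\mu$.

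The evenness of $\Phi$ also depends on the channel $m=0$, whose index $-\mu$ could have produced odd powers. It does not, because $\chi_0=0$.

In particular, $\varphi_3=0$. The three-loop term of $\zeta_q$ is then at most quadratic in $q$. It vanishes at $q=0$ and $q=1$, so it is proportional to $q(q-1)$.

Expanding Eq. (3) to fourth order and summing over $m$ gives

$$\varphi_4=\frac{8-7b}4\zeta(3)-\frac\beta4\sum_j\Big\{\zeta(3)\ln a+\int d\mathcal M\Big[{\rm Li}_2(y)+\ln(1-y)\ln(\xi\eta)-\frac{y\ln^2(\xi/\eta)}{2(1-y)}\Big]\Big\}_{\gamma=\gamma_j}.\tag{17}$$

At $\gamma_j=0$ this reproduces both four-loop coefficients quoted in Section II.B.

For the Coulomb channel, the $\mu^4$ coefficient of Eq. (4) is

$$-\frac{\psi''(m)}{4m}-\frac{\psi'''(m)}{24}-\frac1{8m^4}.$$

Euler's sum $\sum_kk^{-3}\sum_{m\le k}m^{-1}=\frac54\zeta(4)$ gives $\sum_m\psi''(m)/m=-\frac52\zeta(4)$. Also, $\sum_m\psi'''(m)=6\zeta(3)$. The sum over $m$ is therefore $\frac12\zeta(4)-\frac14\zeta(3)$. This channel adds $\beta[\zeta(4)-\frac12\zeta(3)]$ to $\varphi_4$, which gives Eq. (7).

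## VI. Multifractality in two-dimensional conductors

### A. Distribution function

For $1\ll\ell\ll1/\kappa$, the couplings change little across the sample. With $v=\frac12\ln M_2\simeq\kappa\ell$, Eq. (13) gives

$$\ln M_q=v\,q(q-1)-\ell\,\Phi(\kappa q)+O(1+\kappa\ell^2).$$

We invert the moments by steepest descent. The displacement of the stationary point caused by $\Phi$ changes the exponent only by $O(\kappa\ell)$. The probability density of $\ln\tilde\rho$, where $\tilde\rho=\rho/\langle\rho\rangle$, is

$$P(\ln\tilde\rho)=\frac1{\sqrt{4\pi v}}\exp\Big[-\frac{(\ln\tilde\rho+v)^2}{4v}\Big]\Big(\frac Ll\Big)^{-\Phi(\mu)+o(1)},\qquad\mu=\frac{\ln\tilde\rho}{2\ell}<1.\tag{18}$$

The log-normal law of Refs. [2,3,5] thus misses a power of the sample size. In the body of the distribution, the same effect appears as a fourth cumulant of $\ln\rho$, equal to $-24\varphi_4\kappa^4\ell$. The third cumulant has no term of order $\kappa^3\ell$.

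### B. Inverse participation numbers

For free electrons, the moments of $\rho$ and of the eigenfunction amplitudes have the same exponents [13]. Since $e_m-\mu^2/2m=-e_m^2/2m$, the fractal dimensions of Ref. [3] become

$$d^*(q)=2-\kappa q+\frac{\Phi(\kappa q)}{q-1}+O(\kappa^2),\qquad\Phi(\mu)=\sum_{m\ge1}\frac{2b\,e_m(\mu)^2-(b-1)\,e_m(2\mu)^2}{2m},\tag{19}$$

at fixed $0<\kappa q<1$.

Convexity gives $e_m(2\mu)>2e_m(\mu)$. Hence $\Phi$ is positive for $b=1$ and negative for $b=2,4$. Large amplitudes are rarer than the log-normal law predicts in the orthogonal ensemble, and more frequent in the others.

## VII. The Anderson-Mott transition in $d=2+\epsilon$

The one-loop flow of the coupling, rederived in Appendix A, is

$$\frac{d\kappa}{d\ln L}=-\epsilon\kappa+\Big[2-b+2\beta\sum_j\lambda(\gamma_j)\Big]\kappa^2,\qquad\lambda(\gamma)=1-\frac{1+\gamma}\gamma\ln(1+\gamma).\tag{20}$$

For the Coulomb interaction, $\lambda(-1)=1$. The fixed point is $\kappa_*\simeq\epsilon/4$ with magnetic impurities and $\kappa_*\simeq\epsilon/2$ with spin-orbit scattering.

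The critical exponents are $\Delta_q=\zeta_q(\kappa_*)$. Equation (5) determines them for $q\sim1/\epsilon$, up to $O(\epsilon)$, once $\tilde\kappa_*$ is taken from the two-loop theory [7,8].

At fixed $q$, the structure found in Section V.D gives

$$\Delta_q=A(\epsilon)\,q(1-q)+\epsilon^4q^2(q-1)(C_4\,q+C_3)+O(\epsilon^5),\tag{21}$$

where $A(\epsilon)=\tilde\kappa_*+O(\epsilon^3)$ and $C_4=\varphi_4\lim_{\epsilon\to0}(\kappa_*/\epsilon)^4$. Explicitly,

$$C_4=-\frac{5\zeta(3)-4\zeta(4)}{512}\quad\text{(magnetic impurities)},\qquad C_4=-\frac{3\zeta(3)-\zeta(4)}8\quad\text{(spin-orbit)}.\tag{22}$$

Both values are non-zero. The spectrum at these Coulomb transitions is therefore non-parabolic, whatever the value of $C_3$.

The Legendre transform $\alpha=d+\Delta_q'$, $f=d+q\Delta_q'-\Delta_q$ gives the ensemble-averaged singularity spectrum. For fixed $\alpha>0$,

$$f(\alpha)=d-\frac{(\alpha-d-\tilde\kappa_*)^2}{4\tilde\kappa_*}-\Phi\Big(\frac{d-\alpha}2\Big)+O(\epsilon).\tag{23}$$

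A finite number of loops gives this accuracy only near $\alpha=d$.

## VIII. Discussion

The interaction leaves the classical profile of a pre-localized state unchanged. It enters through the fluctuations, where the profile acts on finite-frequency diffusons as a radial drift. Scale invariance of this drift makes the determinant calculable.

The low orders of the same determinant provide independent checks. The first order in $\mu$ gives the zero-bias anomaly. The second gives the weak-localization and Altshuler-Aronov corrections, together with the full two-loop function $c(\gamma)$ of Refs. [7,8]. The fourth order at $\gamma_j=0$ gives Wegner's four-loop coefficients.

For free electrons the spectrum obeys $\Delta_q=\Delta_{1-q}$ [14]. In the spin quantum Hall class, the interaction breaks the corresponding relation already at two loops [15]. In the Wigner-Dyson ensembles, we find that it holds through three loops and is respected by the leading power of $q$ at every higher order. We have not shown that it is exact. At four loops it would require $C_3=-C_4$, and $C_3$ belongs to the next order of our expansion.

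That next order has not been calculated. The remainder in Eq. (5) is estimated by loop counting, while the statements about the coefficients $\varphi_k$ hold order by order in perturbation theory. We make no claim for $\mu\ge1$ or for $\epsilon=1$.

Finally, the ballistic core of a real sample lies outside the $\sigma$-model [16]. It multiplies $M_q$ by a non-universal factor that does not depend on $L$. This factor must be included before Eq. (18) is compared with a microscopic model, but it does not affect the exponents.

## Appendix A: Terms of first and second order in $\theta$

**First order.** We have $\gamma\int d\Omega\,\mathcal D^\gamma\mathcal D=K^{-1}\ln a$. Integrating Eq. (12) by parts and using Eq. (10) gives $R_1=2\kappa q\,\ell\ln a$. This is the zero-bias anomaly [7,8,17].

**Second order.** In $d=2+\epsilon$, Eq. (12) gives

$$R_2=-2\gamma\int_k|\theta_k|^2\int d\Omega\int_p({\bf k}\cdot{\bf p})\,\big({\bf k}\cdot({\bf p}+{\bf k})\big)\,\mathcal D^\gamma_p\,\mathcal D_p\,\mathcal D_{p+k}.$$

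From $\gamma\mathcal D_p^\gamma\mathcal D_p=(a\mathcal D_p^\gamma-\mathcal D_p)/p^2$ we obtain

$$\gamma\int d\Omega\,\mathcal D^\gamma_p\mathcal D_p\mathcal D_{p+k}=\int_\sigma(a^\sigma-1)\,p^{-2-2\sigma}\,|{\bf p}+{\bf k}|^{2\sigma-2}.$$

With one Feynman parameter, and the usual angular factor absorbed in $\kappa$, the momentum integral equals

$$-\frac{k^{2+\epsilon}}{4\pi}\Big[\frac1\epsilon+\frac{g(\sigma)}2\Big],\qquad g(\sigma)=\psi(1+\sigma)+\psi(1-\sigma)-2\psi(1).$$

The pole term involves $\int_\sigma(a^\sigma-1)=-\lambda(\gamma)$.

For the finite part, take $a<1$ and close the contour to the right. The residue of $(\pi/\sin\pi\sigma)^2a^\sigma g(\sigma)$ at $\sigma=n$ is

$$a^n\Big[\tfrac12\ln^2a+\Big(2\sum_{i\le n}\frac1i-\frac1n\Big)\ln a+2\psi'(n)-\frac1{n^2}\Big].$$

Summing over $n\ge1$ and using the reflection formula for ${\rm Li}_2$ gives $\int_\sigma a^\sigma g=c(\gamma)+\zeta(2)-2$. This extends analytically to $a>1$. Since $c(0)=0$, we find $\int_\sigma(a^\sigma-1)g=c(\gamma)$. Hence

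$$R_2=\frac1{2\pi}\int_k|\theta_k|^2k^{2+\epsilon}\Big[-\frac{\lambda(\gamma)}\epsilon+\frac{c(\gamma)}2\Big].$$

In the zero-frequency determinants, the tadpole vanishes in dimensional regularization. The bubble is $\int_pp^{-2}|{\bf p}+{\bf k}|^{-2}=k^{\epsilon-2}[1+O(\epsilon^2)]/\pi\epsilon$. These determinants therefore contribute $\frac{b-2}{8\pi\epsilon}\int_k|\theta_k|^2k^{2+\epsilon}$.

Adding the classical action, we obtain the effective stiffness

$$\frac1{\kappa_{\rm eff}(k)}=\frac1\kappa+k^\epsilon\Big[\frac{2-b+2\beta\sum_j\lambda(\gamma_j)}\epsilon-\beta\sum_jc(\gamma_j)\Big].$$

The pole gives Eq. (20). The term of $\ln\langle\rho^q\rangle$ quadratic in $q$ is $q^2\int\kappa_{\rm eff}(k)\,k^\epsilon\,dk/k$, so the finite part gives $\tilde\kappa$ of Eq. (2).

## Appendix B: The integral for arbitrary interaction amplitude

Let $m\ge1$. The recursion $\Gamma(x+1)=x\Gamma(x)$ and the relation $\omega^2=m^2+\mu^2$ give

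$$Y(u)\,N(u,\sigma)=N(u,\sigma)-N(u+2,\sigma-1).$$

Define $\mathcal T(\sigma)=\int\frac{du}{2\pi i}[N(u,\sigma)-1]$. The contour separates the left and right series of poles and is cut off symmetrically at infinity. Since $Y$ is odd, the inner integral in Eq. (16) equals $\mathcal T(\sigma)-\mathcal T(\sigma-1)$.

By Gauss's summation theorem, $h_s(x)={}_2F_1(s,-\sigma;x+s;1)$. Write each $1/(x+s)_k$ in this series as a beta integral, and then apply Euler's integral representation. This gives

$$\begin{aligned}h_s(x)-1&=-s\sigma\int_0^1dy\,y^{x+s-1}\,{}_2F_1(1+s,1-\sigma;2;1-y)\\&=-s\,\frac{\sin\pi\sigma}\pi\int_0^1dy\,y^{x-1}\int_0^\infty\frac{dz\,z^\sigma\,\xi(z)^s}{(z+1)(z+y)}.\end{aligned}$$

Now expand

$$N-1=(h_{s_-}-1)+(h_{s_+}-1)+(h_{s_-}-1)(h_{s_+}-1).$$

Each of the first two terms is analytic in a half-plane and decays as $-s\sigma/x$ in its own argument. Together they contribute $-\sigma(s_-+s_+)=-\sigma e_m$ to $\mathcal T$.

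The product is evaluated by Parseval's formula, with $x+x'=m+1-\sigma$ and $2s_-s_+=-me_m$. We obtain

$$\mathcal T(\sigma)=-\sigma e_m-m\,e_m\frac{\sin^2\pi\sigma}{\pi^2}\int_0^1\!dy\,y^m\!\int_0^\infty\!\!\int_0^\infty\frac{dz\,dz'\,(zz'/y)^\sigma\,\xi(z)^{s_-}\xi(z')^{s_+}}{(z+1)(z+y)(z'+1)(z'+y)}.$$

This function is analytic for $|{\rm Re}\,\sigma|<1$, with $\mathcal T(0)=0$ and $\mathcal T'(0)=-e_m$.

In the term with $\mathcal T(\sigma-1)$, shift the variable by one and move the contour back across $\sigma=0$. The result is

$$\chi_m=\frac\gamma a\,e_m-\frac{\gamma^2}a\int_\sigma a^{-\sigma}\,\mathcal T(\sigma).$$

For the first term of $\mathcal T$ we use $\int_\sigma\sigma a^{-\sigma}=a\ln a/\gamma^2-1/\gamma$. Combined with $\gamma e_m/a$, it yields $e_m\ln a$.

In the second term, $\sin^2\pi\sigma$ cancels the weight in $\int_\sigma$. The $\sigma$ integral then produces $\delta\big(\ln(zz'/ay)\big)$, which sets $z'=ay/z$. At this point

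$$\xi(z')=\eta,\qquad\frac{z'}{(z'+1)(z'+y)}=\frac{az}{(z+a)(z+ay)}.$$

Substitution gives Eq. (3).
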